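\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of an almost optimal Vitali covering lemma for high dimensional cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given finitely many axes-parallel cubes in $\R^d$, choose a disjoint sub-collection for which the sum of the $(d+1)$-th powers of the side lengths is as large as possible. We show that the chosen cubes fill at least a fraction
\[
\frac{2^{-d}}{2d+3}
\]
of the union of all the cubes. No choice can guarantee more than $2^{-d}$. The proof is self-contained and takes less than a page. It recovers Dall'Ara's lower bound $c\,2^{-d}/(d\log d)$ for Rad\'o's covering problem and removes the logarithm from it.
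\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, a \emph{cube} is a closed axes-parallel cube in $\R^d$ of positive side length, and $|E|$ is the Lebesgue measure of $E$. Our starting point is the finite form of a classical result.

\begin{thm}[Vitali covering lemma for cubes \cite{Vitali}]\label{thm:vitali}
In every finite collection $\mathcal{C}$ of cubes one can find a disjoint sub-collection $\mathcal{S}$ with
\[
|\cup_{Q\in\mathcal{S}}Q|\geq 3^{-d}\,|\cup_{Q\in\mathcal{C}}Q|.
\]
\end{thm}

We write $\Gamma_d$ for the best constant that can stand in place of $3^{-d}$. The $2^d$ unit cubes with a vertex at the origin all meet each other, so $\Gamma_d\leq 2^{-d}$. The problem of finding $\Gamma_d$ goes back to T.~Rad\'o \cite{Rado1928}, who knew that $\Gamma_1=1/2$ and expected that $\Gamma_2=1/4$. It appears as Problem D6 in \cite{CFG}. For collections of congruent cubes the best constant is indeed $2^{-d}$, by work of Sokolin \cite{Sokolin}, R.~Rado \cite{Rado1949}, Nordlander \cite{Nordlander} and Zalgaller \cite{Zalgaller}. Mixing sizes makes a difference, however: Ajtai \cite{Ajtai} showed that $\Gamma_2<1/4$. More history can be found in the survey \cite{DD}.

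The lower bounds of R.~Rado \cite{Rado1949} and of Bereg, Dumitrescu and Jiang \cite{BDJ} have the form $(1+o(1))3^{-d}$. The correct exponential rate was found by Dall'Ara, whose estimate is the best earlier one that we know of in high dimensions.

\begin{thm}[Dall'Ara {\cite[Theorem 1.3]{DallAra}}]\label{thm:dallara}
For some absolute constant $c>0$ and all $d\geq 2$,
\[
\Gamma_d\geq c\,\frac{2^{-d}}{d\log d}.
\]
Moreover, $c$ may be replaced by $e^{-1-\frac{\log\log d}{\log d}+O\left(\frac{1}{\log d}\right)}$.
\end{thm}

The proof in \cite{DallAra} extends the theorem on congruent cubes first to a narrow window of sizes and then, by a recursive pruning, to a lacunary union of windows. A pigeonhole argument and an optimization in two parameters finish it. We give a direct proof, which needs none of these steps, of a stronger statement.

\begin{thm}[Vitali covering lemma with a linear loss]\label{thm:main}
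For every $d\geq 1$,
\[
\Gamma_d\geq\frac{2^{-d}}{2d+3}.
\]
More precisely, let $\mathcal{C}$ be a finite collection of cubes, and let $\ell(Q)$ denote the side length of $Q$. If $\mathcal{S}$ maximizes $\sum_{Q\in\mathcal{S}}\ell(Q)^{d+1}$ among the disjoint sub-collections of $\mathcal{C}$, then
\begin{equation}\label{eq:main}
|\cup_{Q\in\mathcal{C}}Q|\leq(2d+3)\,2^d\,|\cup_{Q\in\mathcal{S}}Q|.
\end{equation}
\end{thm}

This contains both parts of Theorem \ref{thm:dallara}. Indeed, it allows one to replace $c$ by $\frac{d\log d}{2d+3}$, which exceeds $1/6$ for $d\geq2$, exceeds $e^{-1}$ for $d\geq 4$, and tends to infinity.

The proof, in Section \ref{sec:proof}, compares $\mathcal{S}$ with the collections obtained by exchanging its small cubes for cubes picked along a grid, and then averages over the position and the mesh of the grid. Several ingredients are borrowed. Absorbing a small cube into a dilate of a larger neighbor is Vitali's idea. Averaging over the translates of a grid goes back to Blichfeldt \cite{Blichfeldt} and is the classical way to treat congruent cubes. Optimizing a higher power of the weights than the one of interest is a device of Berman \cite{Berman}, who used squared weights to find heavy independent sets in claw-free graphs. For congruent bodies, Xie and Ge \cite{XieGe} apply an exchange argument to a largest disjoint sub-collection to obtain the constant $2/(3^d+2^d)$. What we add is the weight $\ell(Q)^{d+1}$, which lets a single integration handle all sizes at once.

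Section \ref{sec:normed} applies the same selection rule in a general normed space, and Section \ref{sec:numerics} compares constants. Neither is needed for Theorem \ref{thm:main}.

\section{Exchange of small cubes and proof of the main theorem}\label{sec:proof}

Fix $\mathcal{C}$ and $\mathcal{S}$ as in Theorem \ref{thm:main}. A maximizer $\mathcal{S}$ exists because $\mathcal{C}$ is finite. Let $2Q$ be the cube concentric with $Q$ and of twice the side length, and put
\[
E:=\bigl(\cup_{Q\in\mathcal{C}}Q\bigr)\setminus\bigl(\cup_{Q\in\mathcal{S}}2Q\bigr).
\]
Our task is to bound $|E|$.

\begin{lem}[Exchange]\label{lem:exchange}
Let $s>0$, and let $\mathcal{T}\subseteq\mathcal{C}$ be a disjoint collection of cubes, each of which meets $E$ and has side length at most $s$. Then
\[
\sum_{R\in\mathcal{T}}\ell(R)^{d+1}\leq\sum_{Q\in\mathcal{S}\colon \ell(Q)<2s}\ell(Q)^{d+1}.
\]
\end{lem}

\begin{proof}
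If $R\in\mathcal{T}$ met some $Q\in\mathcal{S}$ with $\ell(Q)\geq 2s\geq 2\ell(R)$, the triangle inequality would give $R\subseteq 2Q$, and $R$ could not meet $E$. So if we remove from $\mathcal{S}$ all cubes with $\ell(Q)<2s$ and insert those of $\mathcal{T}$, the collection remains disjoint. By the choice of $\mathcal{S}$, this exchange does not increase $\sum\ell(Q)^{d+1}$.
\end{proof}

Enumerate $\mathcal{C}$. For $x\in E$, let $R_x$ be the first cube that contains $x$, and write $\ell(x):=\ell(R_x)$. This is a measurable function on $E$. Set $E_s:=\{x\in E\colon \ell(x)<s\}$.

\begin{lem}[Averaging over grids]\label{lem:grid}
For every $s>0$,
\begin{equation}\label{eq:grid}
\int_{E_s}\ell(x)^{d+1}\,dx\leq(2s)^d\sum_{Q\in\mathcal{S}\colon \ell(Q)<2s}\ell(Q)^{d+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $u\in\R^d$. Distinct points $x,y\in E_s\cap(u+2s\Z^d)$ satisfy $\|x-y\|_\infty\geq 2s>\ell(x)+\ell(y)$, so $R_x\cap R_y=\emptyset$. Lemma \ref{lem:exchange} therefore gives
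\[
\sum_{x\in E_s\cap(u+2s\Z^d)}\ell(x)^{d+1}\leq\sum_{Q\in\mathcal{S}\colon \ell(Q)<2s}\ell(Q)^{d+1}.
\]
Now integrate over $u\in[0,2s)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiply \eqref{eq:grid} by $s^{-d-2}$ and integrate over $s>0$. By Tonelli's theorem,
\[
\int_E\ell(x)^{d+1}\int_{\ell(x)}^\infty\frac{ds}{s^{d+2}}\,dx
\leq 2^d\sum_{Q\in\mathcal{S}}\ell(Q)^{d+1}\int_{\ell(Q)/2}^\infty\frac{ds}{s^2},
\]
that is,
\[
\frac{|E|}{d+1}\leq 2^{d+1}\sum_{Q\in\mathcal{S}}|Q|.
\]
Hence
\[
|\cup_{Q\in\mathcal{C}}Q|\leq|E|+\sum_{Q\in\mathcal{S}}|2Q|\leq(2d+3)\,2^d\sum_{Q\in\mathcal{S}}|Q|,
\]
which is \eqref{eq:main} because $\mathcal{S}$ is disjoint.
\end{proof}

The last step explains the exponent $d+1$. Had we maximized the volume $\sum\ell(Q)^d$ itself, the integral on the right would have been the divergent $\int^\infty ds/s$.

\section{Reduction to unit scale in a normed space}\label{sec:normed}

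Theorem \ref{thm:dallara} is deduced in \cite{DallAra} from a comparison valid for any norm, and our selection rule yields such a comparison too. Let $X$ be a normed space of dimension $d$. Define $\Gamma(X)$ like $\Gamma_d$, with closed balls of $X$ instead of cubes, and let $\gamma(X)$ be the corresponding constant for collections of balls of equal radius. Finitely many unit balls containing the origin can fill as large a part of the ball of radius $2$ as we like, so $\gamma(X)\leq2^{-d}$.

\begin{thm}[Reduction to unit scale with a linear loss]\label{thm:normed}
Every normed space $X$ of dimension $d\geq1$ satisfies
\[
\Gamma(X)\geq\frac{\gamma(X)}{2e(d+1)+1}.
\]
\end{thm}

\begin{proof}
Let $\ell(Q)$ now denote the diameter of a ball $Q$, and normalize the measure so that $|Q|=\ell(Q)^d$. Given a finite collection $\mathcal{C}$ of balls, define $\mathcal{S}$, $E$, $R_x$ and $\ell(x)$ as in Section \ref{sec:proof}. Lemma \ref{lem:exchange} still holds, as its proof used only the triangle inequality.

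In place of the grid we enlarge balls of nearly equal size, as in \cite{DallAra}. For $s>0$ let
\[
F_s:=\{x\in E\colon e^{-1/(d+1)}s<\ell(x)\leq s\}.
\]
Replace each $R_x$ with $x\in F_s$ by the concentric ball of diameter $s$. These finitely many balls cover $F_s$, so we can choose at least $\gamma(X)s^{-d}|F_s|$ of them that are pairwise disjoint. The balls they came from are also disjoint, and each has $\ell(R_x)^{d+1}>s^{d+1}/e$. By Lemma \ref{lem:exchange},
\[
\frac{\gamma(X)}{e}\,s\,|F_s|\leq\sum_{Q\in\mathcal{S}\colon \ell(Q)<2s}\ell(Q)^{d+1}.
\]
Multiply by $s^{-2}$ and integrate over $s>0$. Since $\int_0^\infty|F_s|\,ds/s=|E|/(d+1)$, we obtain $\gamma(X)|E|\leq2e(d+1)\sum_{Q\in\mathcal{S}}|Q|$. It remains to add the inequality $\gamma(X)\sum_{Q\in\mathcal{S}}|2Q|\leq\sum_{Q\in\mathcal{S}}|Q|$, which follows from $\gamma(X)\leq 2^{-d}$.
\end{proof}

\section{Numerics}\label{sec:numerics}

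Theorem \ref{thm:main} improves on Theorem \ref{thm:vitali} exactly when $d\geq7$. Indeed, $(2d+3)(2/3)^d$ decreases for $d\geq1$, and it drops below $1$ between $d=6$ and $d=7$. The corresponding threshold in \cite{DallAra} is $d\geq14$. The table lists the three upper bounds for $1/\Gamma_d$, with the values from \cite[Section 3]{DallAra} rounded to the nearest integer.

\begin{center}
\begin{tabular}{|r|r|r|r|}
\hline
$d$ & $3^d$ & \cite{DallAra} & $(2d+3)2^d$\\
\hline
6 & 729 & 5379 & 960\\
\hline
7 & 2187 & 12971 & 2176\\
10 & 59049 & 159473 & 23552\\
14 & 4782969 & 3811882 & 507904\\
20 & 3486784401 & 371863946 & 45088768\\
\hline
\end{tabular}
\end{center}

Finally, the non-asymptotic estimate of \cite[Theorem 2.2]{DallAra} states that $\Gamma(X)\geq\gamma(X)/h_d(L)$ for all integers $d\geq2$ and $L\geq1$, where
\[
h_d(L)=(L+2)\,g(L)^d,\qquad g(L)=(2L)^{\frac{1}{L+1}}(1+L^{-1}).
\]
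This follows from Theorem \ref{thm:normed}, because $h_d(L)>2e(d+1)+1$ in all these cases. For $L\geq5$, the inequalities $\log(1+L^{-1})\geq\frac{1}{L+1}$ and $e^t\geq et$ give
\[
h_d(L)\geq ed\log(2eL)>3.3\,ed>2e(d+1)+1.
\]
For $L\leq4$, direct evaluation gives $h_2(L)>21>6e+1$ and $g(L)>4/3$, while raising $d$ by one multiplies $2e(d+1)+1$ by less than $4/3$.

\end{document}
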